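\documentclass{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\usepackage[capitalize]{cleveref}

\newcommand{\GW}{\mathrm{GW}}
\newcommand{\MPl}{M_\mathrm{Pl}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Audible Axions in Bursts: Gravitational Waves from Rotating ALPs with a Dynamical Saxion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{%
A rotating axion-like particle coupled to dark photons emits gravitational waves through a tachyonic instability.
Existing predictions rest on dimensional analysis and on simulations in which the radial field, the saxion, follows a prescribed path.
We treat the back-reaction analytically and let the saxion respond. As in those simulations, the scalar is taken to be homogeneous, an approximation that becomes exact for many dark photon species.
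The instability saturates through a train of identical bursts, each of which can drive the saxion to its vacuum value and briefly reverse the rotation.
We obtain the burst times and the helicity-resolved spectrum of each burst without fit parameters.
We further show that the final gravitational wave energy is bounded from below by a term linear in $aH/k$, where $k$ is the amplified momentum, while the estimate in use is quadratic in this small ratio.
The linear scaling is optimal for emission from photons with momenta of order $k$.
}

\begin{document}
\maketitle

\section{Introduction}

Gravitational waves (GWs) reach us almost undisturbed from the earliest stages of the Universe. They can therefore reveal particles that couple too weakly to be seen in the laboratory, with axions and axion-like particles (ALPs) being prominent examples.

A moving ALP renders one helicity of a dark photon unstable, and the amplified vacuum fluctuations emit chiral GWs. This audible axion mechanism was developed for oscillating fields~\cite{Machado:2018nqk,Ratzinger:2020oct}, where it needs a large coupling and a decay constant close to the Planck scale. Both requirements are lifted if the ALP rotates, as it does in kinetic misalignment~\cite{Co:2019jts}. The signal from a rotation was estimated by Co, Harigaya and Pierce~\cite{Co:2021rhi} and computed numerically by Madge, Ratzinger, Schmitt and Schwaller~\cite{Madge:2021abk}. Both works describe the peak amplitude by
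\begin{equation}
\label{eq:old}
\Omega_\GW \simeq \text{const.}\times\frac{\Omega_P^2}{\xi^2}\,,\qquad \xi=\frac{k_s}{a_sH_s}\,.
\end{equation}
Here $\Omega_P$ is the energy fraction of the rotation, $k_s$ is the most amplified comoving momentum, and the index $s$ marks the time at which the instability saturates. The number $\xi$ counts the e-folds of amplification and is typically $40$--$90$. The same estimate underlies recent forecasts for related scenarios~\cite{Gerlach:2025,Gerlach:2026}.

To our knowledge, the fit of Ref.~\cite{Madge:2021abk} is still the most detailed prediction for a rotating ALP. It leaves two questions open. First, the saxion is not allowed to react to the loss of angular momentum, on the expectation that the spectrum is set before this matters. Second, \cref{eq:old} presumes that the emission lasts for a time of order $1/k_s$.

In this work we address both questions by an expansion in large $\xi$. Our main results are the solution for the onset of the nonlinear stage with a dynamical saxion, \cref{eq:train}, the GW spectrum that it emits, \cref{eq:spectrum}, and the bound $\Omega_\GW\gtrsim\Omega_P^2/\xi$ on the final signal, \cref{eq:lower}. This bound exceeds \cref{eq:old} by a factor proportional to $\xi$. It also applies to the equations simulated in Ref.~\cite{Madge:2021abk}.

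An analytic spectrum for an oscillating ALP without back-reaction was derived in Ref.~\cite{Salehian:2020dsf}. Recurring bursts are known from axion inflation~\cite{Domcke:2020zez,Garcia-Bellido:2023ser}, where they are several Hubble times apart and involve different modes. The bursts found here involve one narrow band of modes and are much closer than a Hubble time. They resemble the oscillations that follow a spinodal instability in the Hartree approximation~\cite{Boyanovsky:1994}. That a long-lived source can gain a factor $k/aH$ is familiar from sound waves~\cite{Hindmarsh:2013xza}. Our contribution is to show that the present source is of this kind.

Like Ref.~\cite{Madge:2021abk}, we neglect spatial fluctuations of the scalar. All results are statements within this approximation, which for a single dark photon is not controlled by a small parameter (see \cref{sec:validity}).

\section{Model Description}

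This section sets up the mode equations, reduces the saxion dynamics to an equation of state, and lists the assumptions.

\subsection{Rotating ALPs and Dark Photons}

We take the model of Ref.~\cite{Madge:2021abk} and allow for $N$ identical massless dark photons,
\begin{equation}
\mathcal{L}=|\partial P|^2-\lambda^2\Big(|P|^2-\frac{f_\phi^2}{2}\Big)^2-\sum_{I=1}^N\Big[\frac14X^I_{\mu\nu}X^{I\mu\nu}+\frac{\alpha}{4}\,\theta\,X^I_{\mu\nu}\tilde X^{I\mu\nu}\Big]\,,\qquad P=\frac{S}{\sqrt2}\,e^{i\theta}.
\end{equation}
The original model has $N=1$. The ALP mass is negligible during the epoch of interest. The Universe is radiation dominated, with scale factor $a\propto\tau$. Primes denote derivatives with respect to the conformal time $\tau$, and densities are comoving unless stated otherwise. We define
\begin{equation}
\chi=aS\,,\qquad \mu=\theta'\,,\qquad n=\chi^2\mu\,,\qquad m=\alpha\mu\,,
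\end{equation}
where $n$ is the Peccei-Quinn (PQ) charge density, with initial value $n_0>0$.

We label the photon modes by a signed momentum $q$, whose sign is the helicity. The mode functions obey $v_q''+(q^2-qm)v_q=0$ and start in the Bunch-Davies vacuum. As in Ref.~\cite{Madge:2021abk}, we cut off $|q|$ at the initial value of $m$. The magnetic and electric amplitudes $(B,E)=\sqrt{N/2\pi^2}\,|q|\,(qv_q,v_q')$ satisfy
\begin{equation}
\label{eq:modes}
B'=qE\,,\qquad E'=(m-q)B\,.
\end{equation}
We regard their real and imaginary parts as two real components. Then $B$ and $E$ are vectors in a real Hilbert space with product $\langle B,E\rangle=\int dq\,B(q)\cdot E(q)$. Since the occupation numbers become huge, we treat the photons as a classical Gaussian field with these amplitudes.

The photon energy density is $\rho_X=\frac12(\|E\|^2+\|B\|^2)$. The equation of motion of $\theta$ converts PQ charge into helicity~\cite{Co:2021rhi},
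\begin{equation}
\label{eq:charge}
n=n_0-\alpha h\,,\qquad h=\frac12\int dq\,\frac{|B|^2}{q}\,.
\end{equation}
\Cref{eq:modes} gives $h'=\langle B,E\rangle$ and $\rho_X'=mh'$.

\subsection{Saxion Dynamics}

Since $a''=0$, the radial equation reads $\chi''=n^2/\chi^3-\lambda^2\chi(\chi^2-a^2f_\phi^2)$. As in Refs.~\cite{Co:2021rhi,Madge:2021abk}, the orbit is initially circular. Radial oscillations around it have squared frequency $4\mu^2+2\lambda^2\chi^2$, whereas the photons evolve at a rate of order $\alpha\mu$. For small $\alpha$ the saxion therefore follows the circular orbit of the instantaneous charge,
\begin{equation}
\label{eq:eos}
\chi^2=a^2f_\phi^2+\frac{\mu^2}{\lambda^2}\,,\qquad
n=a^2f_\phi^2\,\mu+\frac{\mu^3}{\lambda^2}\,,\qquad
\rho_P=\frac12a^2f_\phi^2\mu^2+\frac{3\mu^4}{4\lambda^2}\,.
\end{equation}
\Cref{eq:modes,eq:charge,eq:eos} form the closed system that we study. They imply
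\begin{equation}
\label{eq:energy}
(\rho_P+\rho_X)'=-aa'f_\phi^2\mu^2\le0\,,
\end{equation}
so that $\|E\|$, $\|B\|$ and $m$ stay bounded at all times.

Ref.~\cite{Madge:2021abk} instead imposes $S\propto1/a$ until $S=f_\phi$. Its equations are equivalent to \cref{eq:modes,eq:charge} with constant $\chi$. We call this the frozen saxion and treat it alongside, assuming that this stage extends beyond saturation by a fixed factor in $a$.

\subsection{Model Constraints}
\label{sec:validity}

Let $\beta=f_\phi^2/S_s^2$, where $S_s$ is the value that the saxion would have at saturation without back-reaction. We consider
\begin{equation}
\label{eq:range}
0<\beta<\frac78\,,\qquad \alpha\ll\beta^2\,.
\end{equation}
The first condition means that the saxion is still at least $7\%$ above its vacuum value. The second justifies \cref{eq:eos} even if $n$ passes through zero. Indeed, the loss of charge moves the radius at a rate $|\chi'/\chi|\le|n'|/(\lambda\chi^3)$. With $|n'|\lesssim\alpha\mu_sn_0$ and $\chi\ge af_\phi$, this is smaller than the radial frequency by a factor of order $\alpha/\beta^2$ or less. We also assume that the charged fermions generating the coupling $\alpha$ remain heavy down to $S=f_\phi$.

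Finally, $P$ is taken to be homogeneous. Its fluctuations are driven by those of the helicity density. For a narrow photon spectrum this density is a sum of $3N$ squared Gaussian variables, with relative variance $2/(3N)$. The approximation is thus the leading order in $1/N$, with $N\to\infty$ taken first. For $N=1$, corrections of order one are expected once back-reaction sets in. Lattice studies of other setups find broader and less polarized spectra~\cite{Ratzinger:2020oct} and a damping of repeated oscillations~\cite{Figueroa:2023oxc}.

\section{Dark Photon Production}

We now follow the photons from the vacuum into the nonlinear stage. Throughout, $c$ and $C$ denote positive constants that depend only on $\beta$ and may change from line to line.

\subsection{Tachyonic Instability and Growth Time}

Without back-reaction, \cref{eq:eos} gives $m=\bar m(\tau)=\bar m(0)\,(1-f_\phi^2/S^2)^{1/3}$, which decreases with time. The modes grow as $e^{W}$, with the WKB exponent
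\begin{equation}
W(q,\tau)=\re\int_0^\tau d\tau'\sqrt{q\,(\bar m(\tau')-q)}\,.
\end{equation}
We define $\tau_s$ as the time at which this linear solution would give $\alpha h=n_0$.

For $\beta<7/8$ we have $\bar m(\tau_s)>\bar m(0)/2$. Hence $W(q,\tau_s)$ rises for $0<q<\bar m(\tau_s)/2$, falls for $\bar m(0)/2<q<\bar m(0)$, and is strictly concave in between. It has a unique maximum $W_s$ at $q=k_s$, and
\begin{equation}
\label{eq:r}
1<2(1-\beta)^{1/3}\le r\le2\,,\qquad r\equiv\frac{\bar m(\tau_s)}{k_s}\,.
\end{equation}
From here on we set $k_s=1$, so that $\tau_s=\xi$. The growth rate at saturation is $\kappa=\sqrt{r-1}$. The spectrum $|B|^2$ is a Gaussian around $q=1$ with variance $\sigma^2$, where
\begin{equation}
\sigma^{-2}=-2\,\partial_q^2W=\frac12\int_0^\xi\frac{\bar m^2\,d\tau}{(\bar m-1)^{3/2}}\ \propto\ \xi\,.
\end{equation}
For $\beta\ll1$ one has $r=2$ and $\sigma^2=1/(2\xi)$. Then $h=Ne^{2\xi}\sqrt{\pi/\xi}/(16\pi^2)$ and $n_0=8/(\alpha^3\lambda^2)$, so that
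\begin{equation}
\label{eq:xi}
2\xi=\ln\frac{128\,\pi^{3/2}\sqrt\xi}{N\alpha^4\lambda^2}\,.
\end{equation}
The couplings of benchmark~2 of Ref.~\cite{Madge:2021abk} give $\xi\approx44$, close to the growth time of $43$ quoted there. Our expansion is the weak coupling limit $\xi\to\infty$ at fixed $\beta$.

The spectrum remains narrow for some time after saturation. At $\tau=\xi$, the modes with $|q-1|>\delta$ carry an energy fraction below $\xi^Ce^{-c\xi\delta^2}$. By \cref{eq:modes}, the energy of any mode grows at a rate of at most $|m|\le C$. These modes therefore stay negligible as long as
\begin{equation}
\label{eq:narrow}
\tau-\xi\le c\,\xi\delta^2\qquad\text{and}\qquad \xi\delta^2\gg\ln\xi\,.
\end{equation}

\subsection{A Single Burst}

We rescale $B$ and $E$ by $\sqrt{\alpha/2n_0}$, so that $y=\int dq\,|B|^2/q=1-n/n_0$ is the fraction of the charge stored in photons. At $\tau=\xi$, \cref{eq:eos} gives $m=m_s(y)$ with
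\begin{equation}
\label{eq:ms}
m_s(y)=rw\,,\qquad 1-y=\beta w+(1-\beta)w^3\,,
\end{equation}
where $w=\mu/\mu_s$. We also need
\begin{equation}
\Phi(y)=\int_0^y m_s(\tilde y)\,d\tilde y=r\Big[\frac\beta2(1-w^2)+\frac{3(1-\beta)}{4}(1-w^4)\Big]\,,\qquad \cE(y)=\Phi(y)-y\,.
\end{equation}
In these units the photon energy is $\|E\|^2+\|B\|^2$, and the energy of the undisturbed rotation is $\Phi_1\equiv\Phi(1)=r(3-\beta)/4$. The frozen saxion is obtained by formally setting $\beta=1$ and $r=2$.

\Cref{eq:modes} yields the exact relations
\begin{equation}
\label{eq:exact}
(\|E\|^2+\|B\|^2)'=my'\,,\qquad y'^2=4\big(\|B\|^2\|E\|^2-\ell^2\big)\,,
\end{equation}
where $\ell^2\equiv\|B\|^2\|E\|^2-\langle B,E\rangle^2$. At fixed $y$, the function $m$ changes at a rate $\mathcal O(1/\xi)$, and $\int^\xi y\,d\tau=\mathcal O(1)$. The first relation therefore integrates to
\begin{equation}
\label{eq:constraint}
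\|E\|^2+\|B\|^2=\Phi(y)+\mathcal O\Big(\frac{1+|\tau-\xi|}{\xi}\Big)\,.
\end{equation}
While \cref{eq:narrow} holds, we can set $q=1$ up to errors of order $\delta$, and obtain
\begin{equation}
\label{eq:central}
B''=\big(m_s(y)-1\big)B\,,\qquad y=\|B\|^2\,,\qquad \|B'\|^2=\cE(y)\,.
\end{equation}
This is the motion of a particle of zero energy in a central potential, with angular momentum $\ell$.

The instability starts the particle radially from the origin. The function $\cE$ is concave, behaves as $\kappa^2y$ near zero, and has one positive root $y_\mathrm{max}$. The radial solution is thus a single pulse $Y(t)$, centered at $t=0$ and given by
\begin{equation}
\label{eq:burst}
|t|=\int_{Y}^{y_\mathrm{max}}\frac{dy}{2\sqrt{y\,\cE(y)}}\,,\qquad Y\to b^2e^{-2\kappa|t|}\quad\text{for }|t|\to\infty\,,
\end{equation}
which defines the constant $b$. The photons take up the energy of the rotation and then return it.

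For the frozen saxion, $\cE=y-y^2$ and $Y=\operatorname{sech}^2t$, so the rotation just comes to a halt. A dynamical saxion moves inward as charge is lost, which keeps the angular velocity high for longer. The transfer overshoots, $y_\mathrm{max}>1$, whenever $\Phi_1>1$. By \cref{eq:r} this is guaranteed for $S_s\ge1.5f_\phi$. The saxion then falls all the way to $f_\phi$, and the rotation reverses during the burst. For $\beta\to0$,
\begin{equation}
\label{eq:quartic}
|dt|=\frac{3w^2\,|dw|}{(1-w)\sqrt{2(1+w+w^2)(1+w+w^2+3w^3)}}\,,
\end{equation}
and the angular velocity reaches $w\approx-0.635$, the real root of the cubic.

\subsection{The Burst Train}
\label{sec:train}

The finite width of the spectrum prevents an exact return to the origin. To find out what follows, we introduce the $2\times2$ matrix kernels
\begin{equation}
\cT(q,p)=E(q)\otimes E(p)+B(q)\otimes B(p)\,,\qquad \cJ(q,p)=E(q)\otimes B(p)-B(q)\otimes E(p)\,.
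\end{equation}
The first is the source of GWs. The second is the angular momentum, with Hilbert-Schmidt norm $\|\cJ\|=\sqrt2\,\ell$. Inserting \cref{eq:modes}, the terms containing $m$ cancel and
\begin{equation}
\label{eq:CD}
\cJ'(q,p)=(p-q)\,\cT(q,p)
\end{equation}
holds exactly. This is a Christoffel-Darboux identity.

Let $u_1$ be the normalized Gaussian amplitude left by the linear stage, and let $x=(q-1)/\sigma$. The Hermite functions $u_j=\mathrm{He}_{j-1}(x)\,u_1/\sqrt{(j-1)!}$ are orthonormal and obey $xu_j=\sqrt j\,u_{j+1}+\sqrt{j-1}\,u_{j-1}$~\cite{Szego}. We claim that, for any fixed number of bursts and $\xi\to\infty$,
\begin{equation}
\label{eq:train}
\boxed{\;B\simeq\sum_j(-1)^{j-1}\sqrt{Y(\tau-\tau_j)}\;u_j\,,\qquad
\tau_{j+1}-\tau_j\simeq\frac1\kappa\ln\frac{2\kappa b^2}{A\sigma\sqrt j}\;}
\end{equation}
with $\tau_1=\xi+\mathcal O(1)$ and $A=\int dt\,\Phi(Y(t))$. The errors vanish as a positive power of $\sigma$.

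We derive this by induction on $j$. The times involved are $\tau-\xi=\mathcal O(\ln\xi)$, so we can take $\delta=\sigma\ln\xi$ in \cref{eq:narrow}. In the following estimates we omit powers of $\ln\xi$. \Cref{eq:CD} then gives $\ell=\mathcal O(\sigma)$, and the error in \cref{eq:constraint} is $\mathcal O(\sigma^2)$. We divide the evolution into bursts, where $y>\sigma^{1/2}$, and gaps, where $y<\sigma^{1/2}$.

\paragraph{Bursts:}
The direction $B/\|B\|$ turns at a rate $\ell/\|B\|^2+\mathcal O(\delta)=\mathcal O(\sigma^{1/2})$, and so stays fixed. Since $\ell^2\ll y^2$, \cref{eq:exact} reduces to \cref{eq:burst}. A burst that starts along $\pm u_j$ therefore has
\begin{equation}
\label{eq:Tburst}
\cT\simeq\Phi\big(Y(\tau-\tau_j)\big)\,u_j\otimes u_j\,.
\end{equation}
The first burst starts along $u_1$.

\paragraph{Gaps:}
Suppose that the first $j$ bursts are as claimed. In a gap $\|\cT\|=\mathcal O(\sigma^{1/2})$, so the gaps change $\cJ$ only by $\mathcal O(\sigma^{3/2})$. We integrate \cref{eq:CD} over the bursts. The Hermite recursion makes the sum telescope, and throughout the $j$-th gap
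\begin{equation}
\cJ\simeq A\,(p-q)\sum_{i=1}^ju_i(q)\otimes u_i(p)=A\sigma\sqrt j\,\big(u_j\otimes u_{j+1}-u_{j+1}\otimes u_j\big)\,.
\end{equation}
As $\cJ$ is the wedge product of $E$ and $B$, the particle moves in the plane of $u_j$ and $u_{j+1}$. It turns from $u_j$ towards $-u_{j+1}$, with $\ell=A\sigma\sqrt j$. In the gap, \cref{eq:exact} becomes $y'^2=4(\kappa^2y^2-\ell^2)$, which gives
\begin{equation}
y=\frac\ell\kappa\cosh2\kappa(\tau-\tau_\mathrm{min})\,,\qquad \int d\tau\,\frac{\ell}{y}=\frac\pi2\,.
\end{equation}
Here $y\gtrsim\sigma$, so the error in \cref{eq:constraint} is indeed negligible. The second equation shows that the particle is deflected by a right angle. If burst $j$ points along $\pm u_j$, the next one starts along $\mp u_{j+1}$. Matching $y$ to the tails in \cref{eq:burst} on both sides gives $e^{\kappa(\tau_{j+1}-\tau_j)}=2\kappa b^2/\ell$. This completes the induction.

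\medskip
For the frozen saxion, $b=2$ and $A=8/3$, so that the spacing is $\frac12\ln(18\xi/j)$. Burst $j$ occupies the band $|q-1|\lesssim2\sigma\sqrt j$. At $\xi\approx44$ this is $0.2\sqrt j$, and only the first few bursts are well separated.

\section{Gravitational Wave Spectra}

In this section we compute the emission of the burst train and compare it with the numerical template of Ref.~\cite{Madge:2021abk}. We then bound the signal that is left at late times.

\subsection{General Expression}

The metric perturbation obeys $(\partial_\tau^2+\omega^2)(ah_{ij})=2\Pi_{ij}/(a\MPl^2)$. Here $\omega$ is the GW momentum in units of $k_s$, and $\Pi_{ij}$ is the transverse-traceless part of the comoving stress $-\sum_I(E_i^IE_j^I+B_i^IB_j^I)$. The comoving GW energy density is $\MPl^2\langle|(ah_{ij})'|^2\rangle/4$, and that of the background is $\rho_\mathrm{rad}=3\MPl^2a_s^2/\xi^2$. After averaging over oscillations, the energy fraction per logarithmic frequency and helicity is
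\begin{equation}
\Omega_\pm(\omega)=\frac{3\,\omega^3}{4\pi^2\xi^2\rho_\mathrm{rad}^2}\,\mathcal P_\pm(\omega)\,,
\end{equation}
where $\mathcal P_\pm$ is the power spectrum of $\int d\tau\,e^{i\omega\tau}(\xi/\tau)\,\Pi_\pm$.

The evaluation of $\mathcal P_\pm$ is standard~\cite{Caprini:2003vc,Machado:2018nqk}. Before our rescaling, each species has the magnetic power spectrum $2\pi^2|B|^2/(Nq^2)$, and there are $2N$ Wick contractions. Projecting a photon $q$ onto the graviton polarization gives a factor $(1\pm c_q)^2/4$, with $c_q=(\omega^2+q^2-p^2)/(2\omega q)$, and likewise for its partner $p$. The measure is $d^3q=2\pi|qp|\,dq\,dp/\omega$. Undoing the rescaling multiplies $\cT$ by $2\rho_P/\Phi_1$. Altogether,
\begin{equation}
\label{eq:general}
\Omega_\pm(\omega)=\frac{3\,\Omega_P^2\,\omega^2}{8N\xi^2\Phi_1^2}\int\frac{dq\,dp}{|qp|}\,(1\pm c_q)^2(1\pm c_p)^2\,\big|\tilde\cT(q,p;\omega)\big|^2\,,\qquad
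\tilde\cT=\int d\tau\,e^{i\omega\tau}\,\frac\xi\tau\,\cT\,.
\end{equation}
The integral covers $\big||q|-|p|\big|<\omega<|q|+|p|$, and $\Omega_P=\rho_P/\rho_\mathrm{rad}$ refers to the undisturbed rotation at $\tau_s$. We start the time integral at $\xi/2$, when the source is still exponentially small.

\subsection{Spectrum of the Burst Train}

Fix $0<\omega<2$ and end the time integral in the $j$-th gap. \Cref{eq:Tburst} gives
\begin{equation}
\label{eq:F}
\tilde\cT\simeq\Phi_1F(\omega)\sum_{i=1}^je^{i\omega\tau_i}\,u_i\otimes u_i\,,\qquad
F(\omega)=\int dt\,\frac{\Phi(Y(t))}{\Phi_1}\cos\omega t\,.
\end{equation}
The kernels $u_i\otimes u_i$ are orthonormal. The bursts thus do not interfere, although they grow from the same vacuum modes. With $q\simeq p\simeq1$ and $c_q\simeq c_p\simeq\omega/2$, the spectrum after $j$ bursts is
\begin{equation}
\label{eq:spectrum}
\boxed{\;\Omega^{(j)}_\pm(\omega)\simeq j\,\frac{3}{8N}\,\frac{\Omega_P^2}{\xi^2}\;\omega^2\Big(1\pm\frac\omega2\Big)^4F(\omega)^2\;}
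\end{equation}
for $\omega<2$, and it vanishes for $\omega>2$. The formula does not resolve the regions within $\mathcal O(\sigma)$ of $\omega=0$ and $\omega=2$.

The spectrum rises as $\omega^2$. The scalar potential enters its shape only through the form factor $F$, which drops out of the degree of polarization,
\begin{equation}
\frac{\Omega_+-\Omega_-}{\Omega_++\Omega_-}=\frac{8\omega\,(4+\omega^2)}{16+24\omega^2+\omega^4}\,.
\end{equation}

\subsection{Comparison with the Fit Template}

For the frozen saxion, $\Phi/\Phi_1=2\operatorname{sech}^2t-\operatorname{sech}^4t$, and therefore
\begin{equation}
\label{eq:Ffrozen}
F(\omega)=\frac{\pi\omega\,(8-\omega^2)}{6\sinh(\pi\omega/2)}\,.
\end{equation}
Ref.~\cite{Madge:2021abk} fits its simulation with the shape $z^{2.04}/\big(1+z^{2.04}e^{5.28(z-1)}\big)$, where $z=\omega/1.56$ in our notation. This shape peaks at $\omega\approx1.39$. Our result has slope $2$ and peaks at $\omega\approx1.36$. As \cref{tab:shape} shows, the two shapes agree to $30\%$ for $0.2\le\omega\le1.8$. The fitted slope and peak position are thus reproduced without any input from the simulation. We do not compare normalizations, since that work absorbs numerical factors into an efficiency parameter.

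\begin{table}
\centering
\begin{tabular}{|l|cccccc|}
\hline\hline
$\omega$ & $0.2$ & $0.5$ & $1.0$ & $1.4$ & $1.8$ & $\to2$\\
\hline
Template of Ref.~\cite{Madge:2021abk} & $0.17$ & $1.1$ & $4.2$ & $6.1$ & $3.7$ & $2.2$\\
Frozen saxion & $0.22$ & $1.4$ & $4.9$ & $6.1$ & $4.5$ & $3.2$\\
Dynamical saxion, $\beta\to0$ & $0.11$ & $0.80$ & $3.5$ & $6.2$ & $7.8$ & $7.9$\\
\hline\hline
\end{tabular}
\caption{The spectrum $\Omega_++\Omega_-$ of one burst, in units of $\Omega_P^2/(N\xi^2)$. The template is scaled to the peak of the second row. The last row follows from \cref{eq:quartic,eq:F} by quadrature carried out by hand, and should be read to a few per cent. No derivation relies on these numbers.}
\label{tab:shape}
\end{table}

The last row of the table shows the effect of the saxion. Its inward motion shortens the burst, so that $F(0)$ drops from $8/3$ to about $1.9$. At equal $\Omega_P$ and $k_s$, the power at low frequencies is halved. The peak moves up by roughly $40\%$, to just below the cutoff. The saxion hence changes the spectrum at order one already in the first burst.

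\subsection{Final Amplitude}
\label{sec:final}

The observable signal is \cref{eq:general} with the time integral extended to infinity. We cannot solve the late evolution, but we can show that it does not erase the early emission.

The integrand of \cref{eq:general} is non-negative. Keeping only $|q-1|,|p-1|<\delta$ therefore gives a lower bound. Let $\cT_\delta$ be the kernel restricted in this way, and let $G=(\xi/\tau)\cT_\delta$ for $\tau>\xi/2$ and $G=0$ before. We call $\varphi(t)=\int\frac{d\omega}{2\pi}\,\hat\varphi(\omega)e^{i\omega t}$ a filter if $\hat\varphi$ is smooth with compact support in $(0,2)$. Plancherel's theorem gives
\begin{equation}
\label{eq:plancherel}
\int d\omega\,|\hat\varphi|^2\,\|\tilde\cT_\delta\|^2=2\pi\int d\tau\,\Big\|\int dt\,\varphi(t)\,G(\tau+t)\Big\|^2\,.
\end{equation}
Every time $\tau$ contributes a non-negative amount. Moreover, $G$ is bounded by \cref{eq:energy} and $\varphi$ decays rapidly, so distant times hardly affect this amount.

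The spacing of the bursts diverges with $\xi$. Keeping only the neighborhoods of the first $j$ bursts in \cref{eq:plancherel} therefore yields $j$ times the contribution of one burst. Choosing $\hat\varphi=\omega(1\pm\omega/2)^2g(\omega)$, we find that the final spectrum obeys
\begin{equation}
\label{eq:floor}
\int d\omega\,g^2\,\Omega_\pm\ \ge\ \big(1-o(1)\big)\int d\omega\,g^2\,\Omega^{(j)}_\pm
\end{equation}
for every fixed $j$ and every smooth real window $g$ with compact support in $(0,2)$. As $j$ is arbitrary, no constant can make \cref{eq:old} correct at large $\xi$.

The true scaling is derived in \cref{app:bound}, where we show that the emission continues for a fixed fraction of a Hubble time. For $0<\beta<7/8$, and also for the frozen saxion, there are a closed interval $I\subset(0,2)$ and a constant $c>0$, both independent of $\xi$, such that for all large $\xi$
\begin{equation}
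\label{eq:lower}
\boxed{\;\int_I\frac{d\omega}{\omega}\,\Omega_+(\omega)\ \ge\ c\,\frac{\Omega_P^2}{N\xi}\;}
\end{equation}
Since $I$ is fixed, the peak amplitude obeys a bound of the same form.

There is a matching upper bound on the emission from all photons with $|q|,|p|\ge q_0$. The angular factors of the two helicities sum to at most $16$, and $\omega/|qp|\le2/q_0$. After saturation, $\|\cT\|\le\|E\|^2+\|B\|^2\le\Phi_1(1+o(1))$. Plancherel's theorem then gives $\int_0^\infty d\omega\,\|\tilde\cT\|^2\le\pi\xi\Phi_1^2(1+o(1))$, and
\begin{equation}
\label{eq:upper}
\int\frac{d\omega}{\omega}\,(\Omega_++\Omega_-)\Big|_{|q|,|p|\ge q_0}\le\big(1+o(1)\big)\frac{12\pi}{q_0}\,\frac{\Omega_P^2}{N\xi}\,.
\end{equation}
The power of $\xi$ in \cref{eq:lower} could thus only be exceeded through photons much softer than $k_s$.

These statements are asymptotic, and our proof does not provide a useful value of $c$. Ref.~\cite{Madge:2021abk} reports comparatively little late emission at $\xi\approx43$, where the bursts merge quickly. What \cref{eq:lower} establishes is that the amplitude parameter of that fit must eventually grow at least linearly with $\xi$.

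\section{Present-Day Signal and Dark Radiation}

We finally express the signal through the model parameters, for $\beta\ll1$. The initial conditions of Ref.~\cite{Madge:2021abk} give a physical charge density $\epsilon\lambda S_i^3/(4\sqrt3)$ when the physical radiation density is $\lambda^2S_i^2\MPl^2$. Here $S_i$ is the initial saxion value and $\epsilon\le1$ measures the angular kick. Once the radial motion has been dissipated into the bath, as in Ref.~\cite{Co:2021rhi}, \cref{eq:eos} assigns to this charge the energy fraction
\begin{equation}
\Omega_P=\frac34\Big(\frac{\epsilon^2}{48}\Big)^{2/3}\frac{S_i^2}{\MPl^2}\approx0.057\,\epsilon^{4/3}\frac{S_i^2}{\MPl^2}\,.
\end{equation}
We neglect the heating of the bath and changes in its degrees of freedom before saturation. For $\epsilon=1$, this is $5.5$ times the kinetic energy fraction $S_i^2/(96\MPl^2)$ that serves as the budget in Ref.~\cite{Madge:2021abk}. The difference arises because the circular orbit rotates faster and also releases its potential energy.

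The standard redshift factors~\cite{Caprini:2018mtu} are
\begin{equation}
f=2.6\times10^{-8}\,\mathrm{Hz}\;\omega\,\xi\,\frac{T_s}{\mathrm{GeV}}\Big(\frac{g_*}{100}\Big)^{1/6},\qquad
\Omega_{\GW,0}h^2=1.67\times10^{-5}\Big(\frac{100}{g_*}\Big)^{1/3}(\Omega_++\Omega_-)\,,
\end{equation}
where $T_s$ and $g_*$ are the temperature and the number of degrees of freedom at saturation, and $h$ now denotes the reduced Hubble constant. With the peak value of about $8$ from \cref{tab:shape}, each burst contributes
\begin{equation}
\Omega_{\GW,0}h^2\approx\frac{2\times10^{-10}}{N}\,\epsilon^{8/3}\Big(\frac{S_i}{\MPl}\Big)^4\Big(\frac{44}{\xi}\Big)^2\Big(\frac{100}{g_*}\Big)^{1/3}.
\end{equation}
By \cref{eq:energy}, the dark radiation left behind is limited to $\Delta N_\mathrm{eff}\lesssim2.9\,\Omega_P\,(100/g_*)^{1/3}$, however many bursts occur. Each burst reuses the same energy, so the accumulation of GWs does not increase $\Delta N_\mathrm{eff}$.

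\section{Main Results and Summary}

We have studied the back-reaction of dark photons on a rotating ALP, including the response of the saxion, which Ref.~\cite{Madge:2021abk} left as an open problem. At weak coupling the instability saturates through the burst train of \cref{eq:train}. The bursts have a common time profile and orthogonal momentum profiles, and each adds the same chiral spectrum, \cref{eq:spectrum}.

For a frozen saxion, this spectrum reproduces the slope and the peak position of the known numerical template. For a dynamical saxion, the spectrum is harder and the energy budget at given PQ charge is larger. The saxion also visits $S=f_\phi$ during the first burst if $S_s\ge1.5f_\phi$. Constraints on the masses of the charged fermions should then be imposed at that field value.

The final GW energy is at least of order $\Omega_P^2\,a_sH_s/(Nk_s)$, which is one power of $k_s/(a_sH_s)$ above the estimates of Refs.~\cite{Co:2021rhi,Madge:2021abk}. By \cref{eq:upper}, this scaling is sharp for photons with momenta of order $k_s$.

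Several questions remain open. We have not determined the coefficient of this scaling or the final spectral shape, which depend on the stage where the bursts overlap. We have not revisited the relic ALP abundance either. Most importantly, for $N=1$ the fluctuations of $P$ may disrupt the train. A lattice simulation would be needed to establish how much of the enhancement survives in that case, and \cref{eq:train,eq:spectrum} provide a test of such a simulation at large $N$.

\appendix
\section{Lower Bound on the Final Amplitude}
\label{app:bound}

Here we derive \cref{eq:lower}. We consider the window $\xi\le\tau\le(1+\gamma)\xi$, where $\gamma$ is small but independent of $\xi$. By \cref{eq:narrow}, the spectrum is confined to a band of width $\delta=C\sqrt\gamma$ in and near this window, and \cref{eq:central} holds up to errors of order $\delta$. Over such a long time the angular momentum need not stay small, so we cannot use \cref{eq:train}. We show instead that the photons are strong for a finite fraction of the time, and that every orbit of \cref{eq:central} radiates.

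\subsection{Duration of the Source}

Define $y_0>0$ by $m_s(y_0)=1+\kappa^2/2$. Note that $y_0$ does not depend on $\gamma$. We call a time in the window active if $y\ge y_0$, and denote the total active time by $t_a$. For small $\gamma$, all other times in the window have $m-1\ge\kappa^2/4$. We will show that $t_a$ is at least proportional to $\xi$, because the modes would otherwise outgrow the available energy. To do so we use subharmonicity in the momentum, a standard tool for growth rates~\cite{Craig:1983}.

Let $U(q,\tau)$ be the fundamental matrix of \cref{eq:modes} for the actual function $m(\tau)$, with $U(q,0)=\mathbf 1$. It is entire in $q$, and
\begin{equation}
\label{eq:apriori}
\|U\|\le C\,e^{(|\im q|+C)\tau}\,,\qquad \int_{1/2}^{3/2}dq\,\|U\|^2\le C\,e^{2W_s}\,.
\end{equation}
The first inequality follows directly from \cref{eq:modes}. The second is the energy bound, since by the definition of $\tau_s$ an amplification by $e^{2W_s}$ in a band of width $\sigma$ already uses up the energy of the rotation.

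The function $e^{iq\tau}U$ is bounded and analytic in the upper half plane. The logarithm of its norm is therefore bounded by the Poisson integral of its boundary values. For a fixed $0<\eta<1$,
\begin{equation}
\ln\|U(1+i\eta,\tau)\|^2\le2\eta\tau+\int\frac{dq}{\pi}\,\frac{\eta}{(q-1)^2+\eta^2}\,\ln\|U(q,\tau)\|^2\,.
\end{equation}
The region $|q-1|>1/2$ has weight $\mathcal O(\eta)$, and there we use the first bound in \cref{eq:apriori}. In the remaining region we use Jensen's inequality and the second bound. At the end of the window this gives
\begin{equation}
\label{eq:Uupper}
\ln\|U(1+i\eta)\|^2\le2W_s+C_1\eta\,\xi+\mathcal O(1)\,,
\end{equation}
where $C_1$ is independent of $\gamma$ and $\eta$, and $\mathcal O(1)$ refers to $\xi\to\infty$.

For a bound in the other direction, let $(\mathsf b,\mathsf e)$ be the first column of $U(1+i\eta,\tau)$. Set $R=|\mathsf b|^2+|\mathsf e|^2$ and $Z=\bar{\mathsf e}\,\mathsf b$. Then
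\begin{equation}
Z'=(m-1)|\mathsf b|^2+|\mathsf e|^2+i\eta R\,.
\end{equation}
Since $|R'/R|\le C$, we have $\im Z=\eta\int_0^\tau R\,d\tau'\ge c\eta R$ for $\tau\ge1$. The quantity $Q=|Z|+\re Z$ thus satisfies $0<Q\le R$. As $\im Z\,\im Z'\ge0$,
\begin{equation}
\frac{Q'}{Q}\ge\frac{\re Z'}{|Z|}\ge
\begin{cases}
2\sqrt{m-1} & \text{if } m\ge1\,,\\
-C_2/\eta & \text{always.}
\end{cases}
\end{equation}
The first line is the inequality of arithmetic and geometric means, and the second uses $|Z|\ge c\eta R$.

Before saturation, $\bar m-1\ge\kappa^2$ and $\int|m-\bar m|\,d\tau=\mathcal O(1)$, so that $\ln Q$ reaches at least $2W_s-\mathcal O(1)$. In the window it grows at a rate of at least $\kappa$ at all inactive times. At the end of the window we therefore have
\begin{equation}
\ln Q\ge2W_s+\kappa(\gamma\xi-t_a)-\frac{C_2}{\eta}\,t_a-\mathcal O(1)\,.
\end{equation}
We compare with \cref{eq:Uupper} and choose $\eta=\kappa\gamma/(2C_1)$. For large $\xi$ this yields
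\begin{equation}
\label{eq:active}
t_a\ge c\,\gamma^2\xi\,.
\end{equation}

\subsection{Emission from a General Orbit}

We next show that, for every non-zero solution of \cref{eq:central}, the Fourier transform of $\cT$ does not vanish identically on $0<\omega<2$. For $\ell=0$ the solution is a single burst, and the claim follows from $F(0)>0$ and the continuity of $F$.

For $\ell>0$ the motion is planar, and we describe it by a complex coordinate $\zeta=\sqrt y\,e^{i\vartheta}$ with $\vartheta'=\ell/y$. The function $y\,\cE(y)$ is strictly log-concave, so $y$ is either constant or oscillates between two simple turning points. Let $\Gamma=\zeta'/\zeta$. Since $m_s$ is strictly decreasing and $r\le2$,
\begin{equation}
\label{eq:Gamma}
|\Gamma|^2=\frac{\cE}{y}<r-1\le1\,.
\end{equation}
In particular, the mean $\nu$ of $\vartheta'=\im\Gamma$ lies in $(0,1)$. The traceless part of $\cT$ in the plane of the orbit is
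\begin{equation}
\Sigma=\cT_{11}-\cT_{22}+2i\,\cT_{12}=\zeta^2(1+\Gamma^2)\,.
\end{equation}
We show that the periodic function $\Sigma\,e^{-2i\nu\tau}$ has a positive real part. Then $\cT$ has a spectral line at $\omega=2\nu<2$.

For a circular orbit with $\vartheta(0)=0$, this function equals $y(1-\nu^2)>0$. Otherwise, put a minimum of $y$ at $\tau=0$ with $\vartheta(0)=0$, and let the next maximum be at $\tau=t_1$. By reflection symmetry, $\vartheta(t_1)=\nu t_1$, and it suffices to consider $0\le\tau\le t_1$. There $\psi=\arg\Gamma$ lies in $(0,\pi/2]$ and equals $\pi/2$ at both ends.

As $y$ increases on this interval, $\vartheta$ is concave, and so $\vartheta\ge\nu\tau$. Furthermore, $|\Gamma|<1$ implies $0\le\arg(1+\Gamma^2)<\psi$. Hence
\begin{equation}
\label{eq:phase}
0\le\arg\big(\Sigma\,e^{-2i\nu\tau}\big)<\Psi-2\nu\tau\,,\qquad \Psi=2\vartheta+\psi=\arg(\zeta\zeta')\,.
\end{equation}
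The upper limit equals $\pi/2$ at both ends, so it is enough to show that $\Psi$ is convex. The equation of motion gives
\begin{equation}
\Psi'=\frac\ell y-\frac{\ell\,(m_s-1)}{\cE}=-\ell\,\frac{d}{dy}\ln\frac{\cE}{y}\,.
\end{equation}
We thus need $\ln(\cE/y)$ to be concave in $y$. For $y\le1$, \cref{eq:ms} shows that $m_s$ is concave. Then $\cE/y=\int_0^1m_s(sy)\,ds-1$ is concave as well, and so is its logarithm. For $y\ge1$ we have $m_s\le0$, and
\begin{equation}
\frac{d^2}{dy^2}\ln\frac{\cE}{y}=\frac1\cE\frac{dm_s}{dy}-\frac{(m_s-1)^2}{\cE^2}+\frac1{y^2}<0\,,
\end{equation}
because $\cE<y$ by \cref{eq:Gamma}. The phase in \cref{eq:phase} therefore lies in $[0,\pi/2)$, which proves the claim.

\subsection{Combining the Estimates}

Up to rotations, the initial data of \cref{eq:central} with $y(0)\ge y_0$ form a compact set. For each of them, the previous subsection provides a filter with $\int dt\,\varphi(t)\cT(t)\ne0$. This integral depends continuously on the initial data, since $\cT$ is uniformly bounded and $\varphi$ is integrable. Finitely many filters $\varphi_i$ therefore suffice to ensure
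\begin{equation}
\label{eq:cover}
\sum_i\Big\|\int dt\,\varphi_i(t)\,\cT(t)\Big\|^2\ge c_0>0
\end{equation}
on the whole set. Neither the filters nor $c_0$ depend on $\gamma$. Let $I\subset(0,2)$ be a closed interval that contains the supports of all $\hat\varphi_i$.

Now take an active time $\tau$ of the full solution. We first choose $t_0$ so large that the tails $|t|>t_0$ of the filters are negligible for any source obeying the energy bound. On the fixed interval $|t|\le t_0$, the full solution satisfies \cref{eq:central} up to errors of order $\sqrt\gamma$. For small $\gamma$ and large $\xi$ it is thus uniformly close to one of the orbits above. \Cref{eq:cover} then holds with $\cT(t)$ replaced by $G(\tau+t)$ and $c_0$ replaced by $c_0/2$. We fix such a $\gamma$.

Summing \cref{eq:plancherel} over the filters and keeping only the active times, we obtain from \cref{eq:active}
\begin{equation}
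\int_Id\omega\,\|\tilde\cT_\delta\|^2\ge c\,t_a\ge c\,\xi\,.
\end{equation}
We may also take $\gamma$ so small that all pairs $(q,p)$ in the band are kinematically allowed for $\omega\in I$, with a weight in \cref{eq:general} that is bounded from below. Inserting the last inequality into \cref{eq:general} then gives \cref{eq:lower}.

\end{document}
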